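\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\vec{1}}
\newcommand{\mh}{\widehat{m}}

\title{\bf A Short Convergence Proof for\\ Stochastic Orthogonal Series Message-Passing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stochastic orthogonal series message-passing (SOSMP) is a randomized form of belief propagation for continuous variables, due to Noorshams and Wainwright. We give a short proof of their theorem that, on a tree, the iterates approach a neighborhood of the belief propagation fixed point, both almost surely and in mean square. The proof rests on an identity for normalized averages and a one-step inequality for the error. It needs no positivity condition on the truncated kernels, and it removes all logarithmic factors from the rate. The same inequality gives their bound for contractive graphs after an initial period, without which that bound is false.
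\end{abstract}

\section{Introduction}

Belief propagation (BP) computes the marginals of a graphical model by passing messages along the edges of the graph. It is exact on trees and is a standard approximation on graphs with cycles~\cite{KFL,WJ}. When the variables are continuous, each message is a function and each update is an integral, so an implementation has to approximate both.

Several such approximations have been studied, including Gaussian mixtures~\cite{Sudderth} and particles~\cite{Ihler}. Building on their stochastic algorithm for discrete models~\cite{SBP}, Noorshams and Wainwright~\cite{NW} proposed to keep $r$ coefficients of each message in an orthonormal basis and to update them by sampling. Their Theorem~1 shows that on any tree this algorithm, SOSMP, converges up to an offset caused by the truncation.\footnote{All references to statements in~\cite{NW} are to the arXiv version of December 2012.} Their argument is the only proof of this theorem that we know. It first bounds a Fr\'echet derivative of the update over a convex hull of feasible messages, using a positivity condition to keep the normalizing constants away from zero. It then applies the Azuma--Hoeffding inequality, unrolls a matrix recursion as many times as the diameter of the tree, and estimates the resulting nested averages by an induction involving powers of $\log t$.

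In this paper we replace these steps by two observations. First, an iterate only has to be compared with the fixed point, and there is an exact formula for this difference whose only denominator is the normalizing constant \emph{of the fixed point}. This removes the derivative, the convex hull and the positivity condition. Second, the mean-square error satisfies a one-step inequality with a free weight. With weight $1/2$, a bound of the form $c/t+d$ passes from time $t$ to time $t+1$, so nothing has to be unrolled. Almost sure convergence follows by taking a single limit superior. This proves the tree theorem in a stronger form (Theorem~\ref{thm:tree}). Another choice of the weight handles contractive graphs (Theorem~\ref{thm:general}), and the operation count for kernel potentials follows (Corollary~\ref{cor:kernel}).

The tools themselves are familiar. The formula for normalized averages is standard in importance sampling~\cite[Section~2.3.1]{APSS}, and related estimates give the stability of Bayesian posteriors~\cite{Sprungk}. One-step inequalities are the usual route to rates for contractive stochastic approximation~\cite{CMSS,Chandak}, and one is used in~\cite{NW} for contractive graphs; see also~\cite{Cone} for comparison arguments in a cone order. The nilpotent matrix, and the view of an iterate as a running average, come from~\cite{SBP,NW}. Our contribution is to combine these tools into a short proof of the edgewise bound on trees. No result from these papers is assumed.

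Section~\ref{sec:background} fixes notation, and Section~\ref{sec:algorithm} recalls the algorithm. We state the results and compare them with~\cite{NW} in Section~\ref{sec:theory}, and prove them in Section~\ref{sec:proofs}. Two side points are treated in the appendices.

\section{Background}
\label{sec:background}

\subsection{Undirected graphical models}

Let $(\mathcal V,\mathcal E)$ be a finite graph, and let $\mu$ be a measure on a Euclidean space, with support $\X$. We consider a density proportional to
\[
\prod_{u\in\mathcal V}\psi_u(x_u)\prod_{(u,v)\in\mathcal E}\psi_{uv}(x_u,x_v),
\]
where the potentials are strictly positive. All integrals are taken over $\X$ with respect to $\mu$, and $\|\cdot\|$ is the norm of $L^2(\X;\mu)$.

\subsection{Belief propagation}

For a directed edge $e=(v\to u)$, let $\partial e$ be the set of directed edges $(w\to v)$ with $w\ne u$, and put
\[
\Gamma_e(x,y):=\frac{\psi_{uv}(x,y)}{\int\psi_{uv}(x',y)\,dx'},
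\qquad
\beta_e(y):=\psi_v(y)\int\psi_{uv}(x',y)\,dx'.
\]
Given non-negative messages $m=(m_f)$, define a weight and a probability density by
\[
W_e[m]:=\beta_e\prod_{f\in\partial e}m_f,
\qquad
p_e[m]:=\frac{W_e[m]}{\int W_e[m]}.
\]
Since $\Gamma_e\beta_e=\psi_{uv}\psi_v$, the usual normalized BP update is
\begin{equation}
\label{eq:bp}
\F_e(m)=\int\Gamma_e(\cdot,y)\,p_e[m](y)\,dy.
\end{equation}
As in~\cite{NW}, the functions $\Gamma_e(\cdot,y)$ and the BP messages are assumed to lie in $L^2$. We write $m^*$ for a BP fixed point, and set $W_e^*:=W_e[m^*]$ and $Z_e^*:=\int W_e^*>0$. On a tree the fixed point is unique and strictly positive, since~\eqref{eq:bp} determines it from the leaves inward.

\section{Description of the algorithm}
\label{sec:algorithm}

Let $\Pi$ be the orthogonal projection onto the span of the first $r$ elements $\phi_1,\dots,\phi_r$ of an orthonormal basis, and let $g_e(\cdot,y):=\Pi\,\Gamma_e(\cdot,y)$. The algorithm stores coefficients, but it is convenient to describe it through the functions that they represent. It starts from $m_e^0=r^{-1}\sum_{j\le r}\phi_j$. At time $t=0,1,\dots$, it performs the following steps on every directed edge $e$.
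\begin{enumerate}
\item Take the positive parts $\mh_f^t:=\max\{m_f^t,0\}$ of the incoming messages.
\item Draw $k\ge1$ independent samples $Y_1,\dots,Y_k$ from $p_e[\mh^t]$.
\item With step size $\eta_t$, set
\begin{equation}
\label{eq:update}
m_e^{t+1}=(1-\eta_t)\,m_e^t+\eta_t\,b_e^{t+1},
\qquad\text{where}\quad
b_e^{t+1}:=\frac1k\sum_{i=1}^k g_e(\cdot,Y_i).
\end{equation}
\end{enumerate}
If a weight $W_e[m]$ cannot be normalized, we let $p_e[m]$ be any fixed density. The choice plays no role below.

\section{Theoretical guarantees}
\label{sec:theory}

Let $\Delta_e^t:=m_e^t-\Pi m_e^*$ be the estimation error and $A_e:=m_e^*-\Pi m_e^*$ the approximation error. We collect their squared norms in two vectors indexed by directed edges,
\[
\rho_e^t:=\|\Delta_e^t\|^2,\qquad a_e:=\|A_e\|^2,
\]
and write $\preceq$ for the entrywise order. Since $m_e^*\ge0$ and $\Delta_e^t\perp A_e$,
\begin{equation}
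\label{eq:pyth}
\|\mh_e^t-m_e^*\|^2\le\|m_e^t-m_e^*\|^2=\rho_e^t+a_e.
\end{equation}
The size of the noise is measured by $\sigma:=\max_e\sup_y\|g_e(\cdot,y)\|$. The bounds in~\cite{NW} use instead the constants\footnote{The absolute value is omitted from the definition in~\cite{NW}, but it is used in the proofs there.} $B_j:=\max_e\sup_y|\langle\Gamma_e(\cdot,y),\phi_j\rangle|$. By Parseval's identity, $\sigma^2\le S:=\sum_{j\le r}B_j^2$.

\subsection{Bounds for tree-structured graphs}

Suppose that $\X$ is compact, with finite measure, and that the potentials are continuous. Then $\Gamma_e$ and $\beta_e$ are bounded. Our only further assumption is that
\begin{equation}
\label{eq:R}
R:=\max_e\,\sup_{x,y}\,\max\{\Gamma_e(x,y),\,|g_e(x,y)|\}<\infty,
\end{equation}
which is automatic when $\phi_1,\dots,\phi_r$ are bounded. In its place, \cite{NW} assumes that
\begin{equation}
\label{eq:pos}
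\inf_y g_e(x,y)>0\quad\text{and}\quad |A_e(x)|\le\tfrac12\inf_y g_e(x,y)
\qquad\text{for all $x$ and $e$.}
\end{equation}
Condition~\eqref{eq:pos} implies~\eqref{eq:R} even for an unbounded basis; see Appendix~\ref{app:bounded}. Define a matrix $N$ by
\begin{equation}
\label{eq:N}
N_{ef}:=\begin{cases}2\,|\partial e|\,L_e^2&\text{if }f\in\partial e,\\ 0&\text{otherwise,}\end{cases}
\qquad\text{where}\quad
L_e:=\frac{2\sigma\,\|\beta_e\|\,R^{|\partial e|-1}}{Z_e^*}.
\end{equation}

\begin{theorem}
\label{thm:tree}
Under these assumptions, let the graph be a tree and let $\eta_t=1/(t+1)$. Then $N$ is nilpotent, and the following statements hold.
\begin{enumerate}
\item[(a)] Almost surely, $\limsup_{t\to\infty}\rho^t\preceq N(I-N)^{-1}a$.
\item[(b)] For every $t\ge1$,
\[
\E[\rho^t]\preceq\frac{4\sigma^2}{t}\,(I-3N)^{-1}\one+N(I-N)^{-1}a.
\]
\end{enumerate}
\end{theorem}

This contains Theorem~1 of~\cite{NW}. Since $\rho^t\succeq0$, part (a) says that $\rho^t$ converges almost surely to the set $\{z:|z|\preceq N(I-N)^{-1}a\}$, which is part (a) there. Part (b) there is the bound
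\begin{equation}
\label{eq:oldtree}
\E[\rho^t]\preceq\frac{6S}{t}\,(I-N\log t)^{-1}(N\one+16\,\one)+N(I-N)^{-1}a
\qquad(t\ge1).
\end{equation}
For $t\ge21$ we have $\log t\ge3$, so~\eqref{eq:oldtree} follows from our part (b) by comparing the finite Neumann series term by term. For $t\le20$ it follows from the trivial bound $\rho_e^t\le4\sigma^2\le96S/t$, noted in Section~\ref{sec:tree}.

We have not gained this by inflating $N$. The matrix in~\cite{NW} is built in the same way, with entries equal to $2|\partial e|$ times a squared Lipschitz constant. Our proof works with any valid Lipschitz constants, and~\eqref{eq:N} is one explicit choice.

\subsection{Bounds for general graphs}

We now drop the assumptions of the previous subsection. Suppose instead that $\sigma<\infty$ and that, for some $\gamma\in(0,2)$ and all $e$ and $t$,
\begin{equation}
\label{eq:contract}
\|\F_e(\mh^t)-m_e^*\|^2\le\Big(1-\frac\gamma2\Big)^2\frac1{|\partial e|}\sum_{f\in\partial e}\|\mh_f^t-m_f^*\|^2,
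\end{equation}
where an empty average is zero. This is the $\gamma$-contractivity condition of~\cite{NW} for the pairs $(\mh^t,m^*)$, which are the pairs to which it is applied there. Let $\sigma_0:=\max\{\sigma,\max_e\|m_e^0\|\}$.

\begin{theorem}
\label{thm:general}
Assume~\eqref{eq:contract}, and let $\eta_t=1/(\gamma(t+1))$. Then for every integer $t\ge1/\gamma$,
\[
\max_e\E[\rho_e^t]\le\frac{\sigma_0^2}{\gamma^2}\cdot\frac{20+3\log t}{2t+1}+\frac1\gamma\max_e a_e.
\]
\end{theorem}

The proof in~\cite{NW} takes the $j$th initial coefficient to be at most $B_j$ in absolute value, in which case $\sigma_0^2\le S$. Moreover, $(20+3\log t)/(2t+1)\le8(\log t)/t$ for $t\ge4$. We therefore recover the bound of their Theorem~2,
\begin{equation}
\label{eq:oldgeneral}
\max_e\E[\rho_e^t]\le\frac{8S}{\gamma^2}\cdot\frac{\log t}{t}+\frac1\gamma\max_e a_e,
\end{equation}
for all $t\ge\max\{4,1/\gamma\}$.

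That theorem asserts~\eqref{eq:oldgeneral} for all $t\ge1$, but a restriction on $t$ is necessary. Take $\X=[0,1/4]$ with Lebesgue measure, constant potentials, $r=1$ and $\phi_1\equiv2$. The BP update is constant, so~\eqref{eq:contract} holds for every $\gamma$. Also $S=4$, $a=0$ and $b_e^t=m_e^*=2\phi_1$. For $\gamma=1/\nu$ with an integer $\nu\ge2$, the update~\eqref{eq:update} gives
\[
\|\Delta_e^t\|=\prod_{i=1}^t\Big|1-\frac\nu i\Big|=\binom{\nu-1}{t},
\]
whereas the right side of~\eqref{eq:oldgeneral} is $32\nu^2(\log t)/t$. So~\eqref{eq:oldgeneral} fails at $t=1$, and for large $\nu$ it fails by an exponential factor at $t=\lfloor\nu/2\rfloor$.

\subsection{Explicit rates for kernel classes}

\begin{corollary}
\label{cor:kernel}
In the setting of Theorem~\ref{thm:general}, let $\X$ be compact with finite measure, and let the potentials be continuous. Suppose that the edge potentials are symmetric positive semidefinite kernels with eigenfunctions $\phi_j$ and eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$. Let $r$ be the least index with $\lambda_r\le\delta$. Then, as $\delta\to0$, it takes $O(\delta^{-1}\log\delta^{-1})$ iterations to reach $\max_e\E\|m_e^t-m_e^*\|^2\le\delta$, with a constant depending on the model.
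\end{corollary}

Indeed, $m_e^*$ is the image of the bounded function $\psi_v\prod_{f\in\partial e}m_f^*/Z_e^*$ under the kernel operator, so $a_e=O(\lambda_r^2)=O(\delta^2)$. Bessel's inequality bounds $\sigma_0$ independently of $r$. By~\eqref{eq:pyth} and Theorem~\ref{thm:general}, the total error is $O(t^{-1}\log t+\delta^2)$, which proves the claim. Counting $O(r)$ operations per edge and iteration, as~\cite{NW} does, and noting that $\sum_{j\le r}\lambda_j^2\ge\lambda_1^2>0$, we obtain their Theorem~3.

\section{Proofs}
\label{sec:proofs}

Let $\bar b_e^t$ be the conditional mean of $b_e^{t+1}$ given the history up to time $t$. By~\eqref{eq:bp} and Fubini's theorem,
\[
\bar b_e^t=\int g_e(\cdot,y)\,p_e[\mh^t](y)\,dy=\Pi\F_e(\mh^t),
\qquad
\Pi m_e^*=\frac1{Z_e^*}\int g_e(\cdot,y)\,W_e^*(y)\,dy.
\]
Thus $b_e^{t+1}$, $\bar b_e^t$ and $\Pi m_e^*$ are all averages of the functions $g_e(\cdot,y)$, and each has norm at most $\sigma$. In terms of the drift $h_e^t:=\bar b_e^t-\Pi m_e^*$ and the noise $\zeta_e^{t+1}:=b_e^{t+1}-\bar b_e^t$, the update reads
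\begin{equation}
\label{eq:error}
\Delta_e^{t+1}=(1-\eta_t)\Delta_e^t+\eta_t h_e^t+\eta_t\zeta_e^{t+1}.
\end{equation}
Both mean-square bounds come from the following inequality.

\begin{lemma}
\label{lem:step}
If $\eta=\eta_t\in[0,1]$, then for every $\kappa>0$,
\[
\E[\rho_e^{t+1}]\le(1-\eta+\kappa\eta)\Big\{(1-\eta)\,\E[\rho_e^t]+\frac\eta\kappa\,\E\|h_e^t\|^2\Big\}+\eta^2\sigma^2.
\]
\end{lemma}

\begin{proof}
Given the history, the noise has mean zero and second moment at most $\sigma^2$. Hence $\E[\rho_e^{t+1}]\le\E\big[((1-\eta)\|\Delta_e^t\|+\eta\|h_e^t\|)^2\big]+\eta^2\sigma^2$. Now apply the Cauchy--Schwarz inequality with weights $1-\eta$ and $\kappa\eta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tree}}
\label{sec:tree}

A non-zero entry of $N^\ell$ requires a non-backtracking walk with $\ell+1$ edges. In a tree such a walk is a path, so $N^\ell=0$ when $\ell$ is the diameter. Consequently $(I-sN)^{-1}=\sum_{i<\ell}s^iN^i$ has non-negative entries for every $s\ge0$. Nothing else about the tree will be used.

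With $\eta_t=1/(t+1)$, we have $m_e^t=t^{-1}\sum_{s=1}^t b_e^s$ for $t\ge1$. In particular, $\rho_e^t\le4\sigma^2$ and $0\le\mh_e^t\le R$. Also $0\le m_e^*\le R$ by~\eqref{eq:bp}.

\begin{lemma}
\label{lem:drift}
For all $e$ and all $t\ge1$, we have $2\|h_e^t\|^2\le[N(\rho^t+a)]_e$.
\end{lemma}

\begin{proof}
Let $W:=W_e[\mh^t]$. The function $g_e(\cdot,y)-\bar b_e^t$ integrates to zero against $W(y)$, also when $W=0$ almost everywhere. Against $W_e^*(y)$ it integrates to $-Z_e^*h_e^t$. Subtracting gives
\[
Z_e^*\,h_e^t=\int\big(g_e(\cdot,y)-\bar b_e^t\big)\big(W(y)-W_e^*(y)\big)\,dy.
\]
The first factor has norm at most $2\sigma$. For the second, changing one message at a time in the product shows that $|W-W_e^*|\le R^{|\partial e|-1}\beta_e\sum_{f\in\partial e}|\mh_f^t-m_f^*|$. By the Cauchy--Schwarz inequality,
\[
\|h_e^t\|\le L_e\sum_{f\in\partial e}\|\mh_f^t-m_f^*\|.
\]
Squaring and using~\eqref{eq:pyth} gives $\|h_e^t\|^2\le|\partial e|\,L_e^2\sum_{f\in\partial e}(\rho_f^t+a_f)$, as claimed.
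\end{proof}

\paragraph{Proof of part (a).}
The running average can be written as
\[
\Delta_e^t=\frac{M_e^t}{t}+\frac1t\sum_{s=1}^{t-1}h_e^s,
\qquad\text{where}\quad
M_e^t:=\Delta_e^1+\sum_{s=2}^t\zeta_e^s.
\]
The classical subsequence argument for the strong law~\cite[Section~5.1]{Chung} shows that $M_e^t/t\to0$ almost surely. Indeed, the $t$ terms of $M_e^t$ are orthogonal in mean square and have norm at most $2\sigma$. So $\sum_n\E\|M_e^{n^2}/n^2\|^2\le\sum_n4\sigma^2/n^2<\infty$, which gives the limit along the squares, and $\|M_e^t-M_e^{n^2}\|\le4\sigma n$ for $n^2\le t<(n+1)^2$.

It follows that $\limsup_t\|\Delta_e^t\|\le\limsup_t\|h_e^t\|$ almost surely. By Lemma~\ref{lem:drift}, the finite vector $z:=\limsup_t\rho^t$ satisfies $z\preceq N(z+a)$, that is, $(I-N)z\preceq Na$. Multiplying by the non-negative matrix $(I-N)^{-1}$ proves part (a).

\paragraph{Proof of part (b).}
Let $c:=4\sigma^2(I-3N)^{-1}\one$ and $d:=N(I-N)^{-1}a$, so that
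\[
c-3Nc=4\sigma^2\one,\qquad N(d+a)=d.
\]
We show by induction that $\E[\rho^t]\preceq c/t+d$. This holds at $t=1$ because $\rho^1\preceq4\sigma^2\one\preceq c$. Suppose that it holds at time $t$, and put $\eta=1/(t+1)$. Note that $(1-\eta)/t=\eta$ and $(1-\eta/2)/t\le3\eta/2$. Lemma~\ref{lem:step} with $\kappa=1/2$ and Lemma~\ref{lem:drift} give
\begin{align*}
\E[\rho^{t+1}]
&\preceq\Big(1-\frac\eta2\Big)\Big\{(1-\eta)\,\E[\rho^t]+\eta N\big(\E[\rho^t]+a\big)\Big\}+\eta^2\sigma^2\one\\
&\preceq\Big(1-\frac\eta2\Big)\Big\{d+\eta c+\frac\eta t\,Nc\Big\}+\eta^2\sigma^2\one\\
&\preceq d+\eta c-\frac{\eta^2}{2}\big(c-3Nc-2\sigma^2\one\big)
\;\preceq\;d+\frac{c}{t+1}.
\end{align*}
This completes the proof of Theorem~\ref{thm:tree}. \qed

\subsection{Proof of Theorem~\ref{thm:general}}

Put $U_t:=\max_e\E[\rho_e^t]$, $\alpha:=\max_e a_e$ and $\kappa:=1-\gamma/2$. Since $\Pi$ does not increase norms, \eqref{eq:contract} and~\eqref{eq:pyth} give $\E\|h_e^t\|^2\le\kappa^2(U_t+\alpha)$. Whenever $\eta_t\le1$, Lemma~\ref{lem:step} therefore yields
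\[
U_{t+1}\le q^2U_t+q\eta_t\alpha+\eta_t^2\sigma^2,
\qquad\text{where}\quad
q:=1-\frac{\gamma\eta_t}2=\frac{2t+1}{2t+2}.
\]
Here $q\eta_t=2q(1-q)/\gamma\le(1-q^2)/\gamma$ and $q^2\le(2t+1)/(2t+3)$. Hence $V_t:=(2t+1)\max\{U_t-\alpha/\gamma,\,0\}$ satisfies
\begin{equation}
\label{eq:V}
V_{t+1}\le V_t+\frac{3\sigma^2}{\gamma^2(t+1)}\qquad\text{whenever }t+1\ge1/\gamma.
\end{equation}
Let $T:=\lceil1/\gamma\rceil$. We claim that $V_T\le20\sigma_0^2/\gamma^2$. If $\gamma\ge1$, then $T=1$, and the claim follows from~\eqref{eq:V} and $V_0\le4\sigma_0^2\le16\sigma_0^2/\gamma^2$. If $\gamma<1$, the first step sizes exceed one, and the claim follows from the next lemma, proved in Appendix~\ref{app:steps}.

\begin{lemma}
\label{lem:early}
If $\gamma<1$, then $(2T+1)\|\Delta_e^T\|^2\le20\sigma_0^2/\gamma^2$ for every $e$.
\end{lemma}

Summing~\eqref{eq:V} from time $T$ gives $V_t\le(20+3\log t)\,\sigma_0^2/\gamma^2$ for all $t\ge T$, which is the theorem. \qed

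\section{Conclusion}

The convergence of SOSMP on trees follows from a comparison with the fixed point and an induction on time. The argument gives an explicit nilpotent matrix and a $1/t$ rate, and the same one-step inequality covers contractive graphs. We have not tried to optimize the matrix $N$. Its dependence on the degrees comes largely from bounding a product of messages by a product of suprema, and it may be possible to improve this for particular models.

\appendix

\section{Condition~\eqref{eq:pos} implies condition~\eqref{eq:R}}
\label{app:bounded}

This is needed only when some $\phi_j$ is unbounded. Write $p^*:=p_e[m^*]$. Under~\eqref{eq:pos}, the function $g_e$ is positive and
\[
\Pi m_e^*(x)=\int g_e(x,y)\,p^*(y)\,dy\ge2|A_e(x)|.
\]
Since $m_e^*=\Pi m_e^*+A_e$, it follows that $\int|g_e(x,y)|\,p^*(y)\,dy\le2m_e^*(x)\le2\sup\Gamma_e$ for every $x$. All the functions $g_e(x,\cdot)$ lie in the span of the $r$ continuous functions $y\mapsto\langle\Gamma_e(\cdot,y),\phi_j\rangle$. Because $p^*>0$ and $\mu$ has full support, $f\mapsto\int|f|\,p^*$ is a norm on this finite-dimensional space, and so it is equivalent to the supremum norm. Thus $g_e$ is bounded.

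\section{Proof of Lemma~\ref{lem:early}}
\label{app:steps}

Write $\nu:=1/\gamma=\tau+\theta$, where $\tau:=T-1\ge1$ and $\theta\in(0,1]$. By~\eqref{eq:update},
\[
\Delta_e^T=w_0\Delta_e^0+\sum_{s=1}^Tw_s\,(b_e^s-\Pi m_e^*),
\]
where $w_0=\pi_0$, $w_s=(\nu/s)\pi_s$ for $s\ge1$, and $\pi_s:=\prod_{i=s+1}^T(1-\nu/i)$. Each vector on the right has norm at most $2\sigma_0$. The weights sum to one, and $w_\tau,w_T\ge0$.

If $T=2$, then $w_0=-\theta(1-\theta)/2$, so $\sum_s|w_s|=1+\theta(1-\theta)\le\nu$. Hence $5\|\Delta_e^2\|^2\le20\nu^2\sigma_0^2$.

If $T\ge3$, then for $s<\tau$ we have
\[
|\pi_s|\le\frac{\theta(1-\theta)}{T}\prod_{i=s+1}^{\tau}\frac{T-i}{i}\le\frac1{4T}\binom{\tau}{s}^{-1}.
\]
Since $\nu\le T$, and $\binom\tau s\ge\tau$ for $1\le s<\tau$, each of $w_0,\dots,w_{\tau-1}$ is at most $1/(4\tau)$ in absolute value. The negative weights therefore total at most $1/4$ in absolute value, so $\sum_s|w_s|\le3/2$ and $\|\Delta_e^T\|\le3\sigma_0$. Finally, $9(2T+1)\le20(T-1)^2\le20\nu^2$. \qed

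\end{document}
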